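\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\NO{\mathbb{N}_0}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cU{\mathcal{U}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fG{\mathfrak{G}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\Gam{\varGamma}
\newcommand\gd{\varGamma^{\land}}
\newcommand\gdl{\varGamma^{\land}_\ell}
\newcommand\dd{\mathrm{d}}
\newcommand\ot{\otimes}
\newcommand\lam{\lambda}
\newcommand\vt{\vartheta}
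\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[De Rham Cohomology of Quantum Groups]{De Rham Cohomology of Woronowicz' External Algebras on Simple Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple complex Lie group, let $q$ be transcendental, and let $\Gam$ be any finite dimensional bicovariant first order differential calculus on the quantum group $G_q$. We prove that the de Rham cohomology of Woronowicz' external algebra is finite dimensional if and only if $G=SL(N)$ and $\Gam$ is, up to one-dimensional summands, one of the standard $N^2$-dimensional calculi.
\\
For each $G$, all but finitely many calculi have exponentially growing Betti numbers. For the calculi of spin greater than one on $SL_q(2)$, the cohomology of the left-invariant forms has the same exponential growth rate as the algebra of these forms.
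\end{abstract}

\maketitle

\section{Introduction}

Woronowicz \cite{Wo} attached a de Rham complex $\gd$ to every bicovariant first order differential calculus (FODC) $\Gam$ over a Hopf algebra. On the $q$-deformation of a simple group the first order calculi have been classified \cite{BS,HSm}, and there are infinitely many. The basic question about their de Rham complexes is which of them have cohomology like that of a compact manifold.

Grie\ss l \cite{G} treated the $4D_\pm$-calculi on $SU_q(2)$. For the $N^2$-dimensional calculi of type A, Sch\"uler \cite{S} determined the external algebra and its bi-invariant forms. Heckenberger and Sch\"uler \cite{HS} showed that these forms represent the whole cohomology, which therefore has the Poincar\'e polynomial of $U(N)$. For the $N^2$-dimensional calculi of types B, C, and D they reduced the problem to bi-invariant forms and found the first terms $1+t+2t^3+2t^4$ by computer. We know of no published result on the size of the cohomology for exceptional groups, or even for the calculi of spin greater than one on $SL_q(2)$.

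This paper deals with all simple groups and all calculi. There are three main results. Theorem~\ref{finite} says that the calculi studied in \cite{S} are essentially the only ones with finite dimensional cohomology. Theorem~\ref{growth} says that, apart from finitely many calculi on each quantum group, the Betti numbers grow exponentially. Theorem~\ref{rankone} identifies the growth rate on $SL_q(2)$ with that of the external algebra. Thus no choice of a bicovariant FODC makes Woronowicz' construction satisfy a de Rham theorem outside type A.

After the preliminaries in Section~\ref{pre}, the theorems are stated in Section~\ref{result}. In Section~\ref{limit} we use Etingof--Kazhdan quantization to bound the Betti numbers from below by the homology $\fh$ of a differential graded Lie algebra. This homology is the positive part of a Duflo--Serganova reduction \cite{DS} of a contragredient Lie superalgebra $\fG$. The root multiplicities of $\fG$ are unknown in general, so $\fh$ cannot be computed directly. In Section~\ref{hodge} we bound $\fh$ from below by the Lie algebra homology of a nilradical $\fn\subset\fG$. The tool is Kostant's pair of differentials \cite{Ko}. The positivity on which his argument rests is not available, and we replace it by the hard Lefschetz theorem. Section~\ref{sl2} contains the growth estimate, which compares the Euler characteristic of $\fn$ with its first moment. Theorem~\ref{finite} is proved in Section~\ref{class}.

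\section{Preliminaries}\label{pre}

Symmetric algebras $S(B)$ and enveloping algebras are taken in the super sense, and $\Pi$ is the change of parity. For a graded space $B$ we write $P(B,t)=\sum\dim B_k\,t^k$, and $B[1]$ denotes $B$ with degrees raised by one and parity changed. The symbol $\preceq$ denotes coefficientwise inequality. If $B$ is positively graded and one of the series $P(B,t)$, $P(S(B),t)$ has radius of convergence less than $1$, then both have the same radius.

\subsection*{Bicovariant calculi}
Let $G$ be simply connected and simple, with Lie algebra $\fg$. Let $q$ be transcendental and $\cA=\mathcal O(G_q)$. Let $V_\lam$ be the simple module of highest weight $\lam$, let $v$ be the corresponding matrix corepresentation, and let $\zeta$ lie in the centre of $G$. For $(\lam,\zeta)\ne(0,1)$, Jur\v co's method \cite{J}, \cite[Ch.~14]{KS} gives a bicovariant FODC
\[
\Gam_{\lam,\zeta}=(v^{c}\ot v,\ \varepsilon_\zeta\,\ell^+\ot\ell^{-,c})
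\]
of dimension $(\dim V_\lam)^2$. By \cite{BS,HSm}, the finite dimensional bicovariant FODC are the direct sums
\begin{equation}\label{sum}
\Gam=\Gam_{\lam_1,\zeta_1}\oplus\dots\oplus\Gam_{\lam_s,\zeta_s}
\end{equation}
with distinct pairs $(\lam_k,\zeta_k)$.

Woronowicz' external algebra $\gd$ is the quotient of the tensor algebra of $\Gam$ by the kernels of the braided antisymmetrizers. Its differential is the graded commutator with a bi-invariant form $\theta=\theta_1+\dots+\theta_s$. The left-invariant forms constitute a subcomplex $\gdl$, which is a direct summand because $\cA$ is cosemisimple. We put
\[
b_k=\dim H^k(\gdl)\le\dim H^k(\gd).
\]

The centre acts trivially on $v^c\ot v$, so the complex $\gdl$ does not depend on the $\zeta_k$. For the same reason, a summand with $\lam_k=0$ only tensors $\gdl$ with the exterior algebra on the closed form $\theta_k$. The complex $\gdl$ is defined over the field of rational functions in a root of $q$ with coefficients in $\mathbb Q$. Hence its dimensions and the numbers $b_k$ may be computed over $K=\C((\hbar))$ with $q=e^\hbar$.

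\subsection*{Contragredient Lie superalgebras}
A \emph{diagram} $\cD$ is a finite set $I$ of even and odd nodes with a symmetric $\mathbb Q$-valued bilinear form on $\Z I$. Consider the Lie superalgebra with generators $e_i,f_i$ of the parity of $i$, commuting even generators $h_i$, and relations
\[
[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=(i,j)e_j,\qquad[h_i,f_j]=-(i,j)f_j .
\]
Let $\fG$ be its quotient by the radical of the invariant form with $(e_i,f_j)=\delta_{ij}$, see \cite{Kac}. The subalgebras $\fN$ and $\fN^-$ generated by the $e_i$ and by the $f_i$ are in duality. For $\beta=i_1+\dots+i_k\in\NO I$ we put
\[
|\beta|=k,\qquad Q(\beta)=\sum_{r<r'}(i_r,i_{r'}).
\]
The Chevalley complex $C(\fN)=S(\Pi\fN)$ has the boundary $\partial\colon C_j\to C_{j-1}$, with homology $H(\fN)$. It also has the derivation $\delta\colon C_j\to C_{j+1}$ transposed to the boundary of $C(\fN^-)$. The weight space $C(\fN)_\beta$ with its two differentials depends only on the subdiagram supporting $\beta$.

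\subsection*{The Lie superalgebra of a calculus}
A \emph{datum} $(\fg;\lam_1,\dots,\lam_s)$ consists of a semisimple Lie algebra $\fg$, with an invariant form that is rational and positive on the root lattice, and of nonzero dominant weights such that $\bigoplus V_{\lam_k}$ is faithful.

Its diagram has two even nodes $a,a'$ for each simple root $a$ of $\fg$, and odd nodes $o_1,\dots,o_s$. On the unprimed even nodes the form is that of $\fg$. Furthermore
\[
(o_k,a)=-(\lam_k,a),\qquad(o_k,o_l)=(a,b')=0,
\]
and the involution $\beta\mapsto\beta'$ that exchanges $a,a'$ and fixes the $o_k$ changes the sign of the form. We call $\beta$ \emph{symmetric} if $\beta=\beta'$. Symmetric weights are mutually orthogonal and satisfy $Q(\beta)=0$.

A \emph{face} is a datum obtained by restricting some of the $\lam_k$ to the subalgebra belonging to a set of simple roots. Its diagram is a subdiagram.

Give the $o_k$ degree $1$ and the other nodes degree $0$. Then $\fG=\bigoplus_{n\in\Z}\fG_n$, and $\fG_0=\fg\oplus\fg$ with opposite forms on the summands. We identify the second summand with $\fg$ through the Chevalley involution. Then
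\[
\fG_1=\bigoplus_kV_{\lam_k}^*\boxtimes V_{\lam_k},\qquad
\fG_{-1}=\bigoplus_kV_{\lam_k}\boxtimes V_{\lam_k}^* .
\]
From now on $\fg\subset\fG_0$ is the diagonal. Put
\[
\fn=\bigoplus_{n\ge1}\fG_n,\qquad\fn^-=\bigoplus_{n\ge1}\fG_{-n},\qquad\fp=\fg\oplus\fn .
\]

Let $\vt\in\fG_{-1}$ be the sum of the identity operators. Its stabilizer in $\fG_0$ is $\fg$, so $[\vt,\fG_1]=\fg^\perp=\fg$. Hence $[\vt,\vt]$ commutes with $\fG_1$ and is therefore zero. Thus $D=\ad\vt$ is a differential of degree $-1$ on $\fp$. Let
\[
\fh=H(\fp,D).
\]
Since $\fg$ consists of boundaries, $\fh_0=0$ and $\fg$ acts trivially on $\fh$. Finally, put
\[
h_{j,n}=\dim H_j(\fn)_n^{\fg},\qquad h_n=\sum_jh_{j,n}.
\]

\section{Main results}\label{result}

In the following theorems $G$ is simply connected and simple, $q$ is transcendental, and $\Gam$ is the calculus \eqref{sum}.

\begin{thm}\label{finite}
The de Rham cohomology $H(\gd)$ is finite dimensional if and only if $G=SL(N)$, exactly one $\lam_k$ is nonzero, and $V_{\lam_k}$ is the vector representation or its dual.
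\end{thm}

\begin{remark}
The ``if'' part is essentially contained in \cite{S,HS}. The ``only if'' part excludes Poincar\'e duality with finite Betti numbers for every other calculus, in particular for every calculus on an exceptional quantum group.
\end{remark}

\begin{thm}\label{growth}
Let $m$ be the largest coefficient of $\lam_1+\dots+\lam_s$ with respect to the fundamental weights. If $m\ge3$, then
\[
\limsup_{k\to\infty}b_k^{1/k}\ge m-1 .
\]
In particular, the de Rham cohomology has exponential growth for all but finitely many finite dimensional bicovariant calculi on $G_q$.
\end{thm}

\begin{thm}\label{rankone}
If $G=SL(2)$ and $m\ge3$, then
\[
\limsup_{k\to\infty}b_k^{1/k}=\lim_{k\to\infty}\bigl(\dim\Gam^{\land k}_\ell\bigr)^{1/k}.
\]
\end{thm}

\begin{remark}
We do not compute the individual Betti numbers. We also leave open the growth rate for the finitely many calculi with $m\le2$ and infinite dimensional cohomology.
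\end{remark}

\section{The classical limit}\label{limit}

In this section $\fg$ is simple with exponents $m_i$, we have $s\ge1$, and all $\lam_k$ are nonzero.

\begin{prp}\label{compare}
{\rm(i)} $P(\gdl,t)=P(U(\fn),t)$.
\\
{\rm(ii)} $P(S(\fh),t)\preceq\bigl(\sum_kb_kt^k\bigr)\prod_i(1-t^{2m_i})^{-1}$.
\\
{\rm(iii)} Suppose that $\fg$ is not simply laced, $s=1$, and $\dim\fh_2+\dim\fh_4\ge2$. Then $b_{4k}\ne0$ for all $k$.
\end{prp}

Let $\fG_0=\fg\oplus\fg^*$ be the standard Manin triple. Then $\fG=\fp\oplus(\fg^*\oplus\fn^-)$ is a graded Manin triple, and $D$ preserves both summands. So $\fp$ is a differential graded Lie bialgebra.

Etingof--Kazhdan quantization is given by universal formulas \cite{EK2} and therefore applies to $\fp$. It yields a differential graded Hopf algebra $\cU$ which equals $\bigoplus_kS(\fp)_k[[\hbar]]$ \emph{as a complex} and has the quasiclassical limit $\fp$. In particular
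\begin{equation}\label{HU}
H_k(\cU)=S(\fh)_k[[\hbar]].
\end{equation}
By \cite{EK6}, $\cU_0$ is the Drinfeld--Jimbo algebra $U_\hbar(\fg)$. A subscript $K$ indicates that $\hbar$ is inverted.

\begin{lemma}\label{dual}
Up to a scalar factor in the differential, the differential graded algebra $\gdl$ over $K$ is the graded dual of the coalgebra $K\ot_{\cU_0}\cU$.
\end{lemma}

\begin{proof}
(a) The projection onto $\cU_0$ gives a Radford decomposition $\cU=R\#\cU_0$. Each $R_k$ is free of finite rank and $R/\hbar R=U(\fn)$. Hence $R$ is generated by $R_1$.

Let $x\in R_k\setminus\hbar R_k$ be primitive, $k\ge2$. Its reduction $\bar x$ lies in $\fn_k$. The components of $\Delta x$ of bidegree $(i,k-i)$, $0<i<k$, vanish. So the cobracket of $\bar x$ has no component in $\fn\ot\fn$. Thus $\bar x$ is orthogonal to $[\fn^-,\fn^-]\supset\fG_{-k}$, a contradiction. Therefore $R_K$ is the Nichols algebra of its degree one part, which is odd.

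Let $\Omega^k$ be the space of $\cU_0$-finite $K$-valued functionals on $\cU_k$. Then $\Omega=\cA_K\ot R_K^*$ is a differential Hopf algebra, and its left-invariant part is dual to $K\ot_{\cU_0}\cU$. The dual of a Nichols algebra is a Nichols algebra. Hence $\Omega$ is Woronowicz' external algebra of the bicovariant bimodule $\Omega^1$.

(b) Consider Yetter--Drinfeld modules over $\cU_0$ that are free of finite rank and whose coaction is trivial modulo $\hbar$. These are modules over the quantum double \cite{Dr}. The double is a deformation of $U(\fG_0)$, and $\fG_0$ is semisimple. So such modules are determined by their classical limits, and extensions between them split.

The classical limit of $R_1^*$ is $\fG_{-1}$. The left-invariant forms of $\bigoplus_k\Gam_{\lam_k,1}$ have the same limit, because the first order terms of $\ell^\pm$ are the two projections of $\fg^*\subset\fg\oplus\fg$. (Other conventions replace all $V_{\lam_k}$ by their duals, which gives an isomorphic diagram.) Hence $\Omega^1\cong\bigoplus_k\Gam_{\lam_k,1}$ as a bicovariant bimodule.

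(c) Put $\omega(a)=\sum Sa_{(1)}\dd a_{(2)}$. The rule $1\triangleleft a=\varepsilon(a)+\hbar\,\omega(a)$ makes $\C[[\hbar]]\oplus R_1^*$ an extension of the kind considered in (b). A splitting gives a bi-invariant form $\theta$ with $\hbar\,\dd a=\theta a-a\theta$. Its classical limit is a nonzero multiple of $\vt$. After rescaling the summands it is the form $\theta$ of Section~\ref{pre}.

The map $\hbar\,\dd-[\theta,\cdot\,]$ is a derivation and a coderivation, and it vanishes on $\cA_K$. It therefore sends $\Omega^1$ into the kernel of the coproduct component $\Omega^2\to\Omega^1\ot\Omega^1$. This kernel is zero, so $\hbar\,\dd=[\theta,\cdot\,]$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
Part (i) follows from the lemma and $R/\hbar R=U(\fn)$.

Choose an algebra isomorphism $\cU_0\cong U(\fg)[[\hbar]]$. Let $X=\bigwedge\fg\ot\cU_K$ be the Chevalley complex of $\fg$ with coefficients in the complex $\cU_K$. Since $\cU$ is free over $\cU_0$, the complex $X$ is quasi-isomorphic to $K\ot_{\cU_0}\cU$, and $\dim H_k(X)=b_k$. The algebra $\cU_0$ acts on $H(\cU)$ through $H_0(\cU)=\C[[\hbar]]$. So there is a spectral sequence
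\begin{equation}\label{ss}
E^2_{ij}=H_i(\fg)\ot H_j(\cU_K)\ \Longrightarrow\ H_{i+j}(X).
\end{equation}

(ii) The primitive invariant cocycles $x_i\in\bigwedge^{2m_i+1}\fg^*$ act on $X$ by contraction. Adjoin variables $y_i$ of degree $2m_i$ and add $\sum x_iy_i$ to the differential of $X[y]$. The filtration by the degree in $y$ bounds $P(H(X[y]),t)$ by the right hand side of (ii).

Alternatively, take first the homology of $\cU_K$. What remains is the tensor product of $H(\cU_K)$ with the complex $(\bigwedge\fg)[y]$. The latter has one-dimensional homology, in degree $0$, because $H(\fg)$ is a free module over $\bigwedge(x_i)$ on its top class. Hence $H(X[y])\cong H(\cU_K)$, and \eqref{HU} gives (ii).

(iii) Put $d_k=\dim\fh_k$. We have $d_1\le\dim\fG_1^\fg=1$. Moreover $H_i(\fg)=0$ for $i=1,2,4,5$ and $\dim H_3(\fg)=1$. The dual edge map of \eqref{ss} is an algebra homomorphism $H(\gdl)\to H(\cU_K)^*$. In degree $4$ its image has codimension at most $\dim H_2(\cU_K)=d_2$.

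Modulo $\hbar$, the algebra $H(\cU)^*$ is $S(\fh^*)$. The nilpotent elements of $S(\fh^*)_4$ form a subspace of codimension $d_4+d_2(d_2+1)/2$, and this number exceeds $d_2$. So the image contains an element of the lattice $H_4(\cU)^*$ whose reduction is not nilpotent. Hence $H^4(\gdl)$ contains a class that is not nilpotent.
\end{proof}

\section{Kostant's differentials and intersection cohomology}\label{hodge}

Let $\cD$ be any diagram and $\beta=i_1+\dots+i_k$. Fix a sufficiently small rational $\kappa>0$ and put
\[
\Phi=\prod_{r<r'}(z_r-z_{r'})^{\kappa(i_r,i_{r'})},\qquad\omega=\dd\log\Phi .
\]
Let $\iota_E$ be the contraction with the Euler field on $W=\C^k/\C(1,\dots,1)$. Let $\cM$ be the minimal extension to $W$ of the connection $\dd+\omega$. We use two known results.

\smallskip
(SV) Schechtman and Varchenko \cite{SV} identify the flag complex of the diagonal arrangement with the multilinear part of the Chevalley complex of the free Lie algebra. Its dual is the Orlik--Solomon algebra of logarithmic forms, with differential $\iota_E$. The invariant pairing maps the former to the latter and takes the boundary to $\omega\wedge$. Its image is the complex of \emph{flag forms}.

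By polarization, $C(\fN)_\beta$ is the space of flag forms that are skew in the variables of each even node and symmetric in those of each odd node. Here $C_j$ corresponds to the forms of degree $k-j$. Up to normalization, $\partial$ is $\omega\wedge$ and $\delta$ is $\iota_E$.

\smallskip
(KV) For small $\kappa$, the flag forms lie in the global de Rham complex of $\cM$, and the inclusion is a quasi-isomorphism. Indeed, Khoroshkin and Varchenko \cite{KV} show that $\cM$ is the quiver $D$-module generated by the flag forms and that they compute its cohomology. (That the inclusion induces the isomorphism can be seen as follows. The map from the complex of a quiver to the de Rham complex is natural, and both are exact functors of the quiver. For full direct images from strata it is a quasi-isomorphism by \cite{ESV}. Simple quivers follow by induction on the support.)

\smallskip
From (SV) we get Kostant's formula
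\begin{equation}\label{laplace}
\partial\delta+\delta\partial=\pm Q(\beta)\quad\text{on }C(\fN)_\beta .
\end{equation}
So $H(\fN)_\beta=0$ unless $Q(\beta)=0$.

Let $A^\beta$ be the affine space of $I$-coloured divisors of degree $\beta$ on $\C$. Tensor the connection with the super line $\bigotimes_r\Pi\C e_{i_r}$. It then descends to a rank one local system $\cL_\beta$ with finite monodromy on the set of divisors with distinct points. By (KV),
\begin{equation}\label{IH}
H(\fN)_\beta\cong IH(A^\beta,\cL_\beta)\quad\text{as super vector spaces.}
\end{equation}

\begin{prp}\label{degenerate}
If $Q(\beta)=0$, the homologies of $C(\fN)_\beta$ with respect to $\partial$, $\delta$, and $\partial+\delta$ have the same dimension.
\end{prp}

\begin{proof}
We use the argument for the equivariant formality of cones, cf.\ \cite{BL}. We may assume $l=\dim W\ge1$. Since $\Phi$ is homogeneous of degree $0$, the module $\cM$ is equivariant under dilations. Let $\Omega_0$ be the invariant part of its de Rham complex, with differential $\nabla$. It contains the flag forms and computes $IH(W)$.

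Consider the Cartan complex $(\Omega_0[u],\nabla+u\iota_E)$, where $\deg u=2$. We claim that setting $u=0$ maps its cohomology onto $IH(W)$.

We have $IH^p(W)=0$ for $p\ge l$. The local cohomology at the origin vanishes in degrees at most $l$. So for $p<l$ both cohomologies are unchanged by restriction to $W^\circ=W\setminus\{0\}$. There the Cartan complex is quasi-isomorphic to the complex of basic forms, and our map is the first arrow of the Gysin sequence
\[
IH^p(\mathbb PW)\to IH^p(W^\circ)\to IH^{p-1}(\mathbb PW)\to IH^{p+1}(\mathbb PW).
\]
The last arrow is injective for $p<l$ by the hard Lefschetz theorem \cite{BBD}. This proves the claim.

By (KV) and (SV), every $\partial$-homology class of $C(\fN)_\beta$ thus extends to a cycle of $\partial+u\delta$. So the spectral sequence from the homology of $\partial$ to that of $\partial+\delta$ degenerates. The assertion about $\delta$ is the transpose of the same statement for $\fN^-$.
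\end{proof}

We return to the diagram of a datum. The complex $C(\fn)$ also carries two differentials $\partial$ and $\delta$, and both commute with $\fG_0$. Let $L_\beta\subset C(\fn)_\beta$ be the space of lowest weight vectors for $\fG_0$.

Write $\beta=\sum n_ko_k+\gamma_1+\gamma_2'$ with $\gamma_1,\gamma_2$ in the root lattice of $\fg$. A nonzero vector of $L_\beta$ generates $V_\mu^*\boxtimes V_\nu$, where $\mu=\sum n_k\lam_k-\gamma_1$ and $\nu=\sum n_k\lam_k-\gamma_2$. With $c(\mu)=(\mu,\mu+2\rho)$ one computes
\begin{equation}\label{casimir}
2Q(\beta)=c(\mu)-c(\nu).
\end{equation}
By Schur's lemma, $C(\fn)^\fg\cong\bigoplus_{\beta=\beta'}L_\beta$, compatibly with $\partial$ and $\delta$. In particular, \emph{the numbers $h_{j,n}$ of a face do not exceed those of the datum}.

\begin{lemma}\label{lowest}
{\rm(i)} Formula \eqref{laplace} and Proposition~\ref{degenerate} hold for $L_\beta$.
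\\
{\rm(ii)} The sum of $\dim H(\fN)_\beta$ over the symmetric $\beta$ of degree $n$ lies between $h_n$ and $wh_n$, where $w$ is the order of the Weyl group.
\\
{\rm(iii)} If $\beta$ is symmetric of degree $n$, then
\[
\Bigl|\sum_j(-1)^jj\dim(L_\beta)_j\Bigr|\le n\dim H(L_\beta,\partial).
\]
\end{lemma}

\begin{proof}
Let $u_r$ be a basis of $\mathfrak u=\fN\cap\fG_0$ and let $\bar u_r\in\fN^-$ be the dual basis. For $x\in C(\fn)$ we have $\delta_\fN x=\delta_\fn x\pm\sum u_r\cdot(\bar u_rx)$. So $L_\beta$ is stable under both differentials of $C(\fN)_\beta$. The same holds for the highest weight vectors in $C(\fn^-)_{-\beta}$, which are perfectly paired with $L_\beta$. Their annihilator is a stable complement to $L_\beta$.

The homology of $\partial+\delta$ is never larger than that of $\partial$ or $\delta$, so equality passes to direct summands. This gives (i) and the lower bound in (ii).

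For the upper bound we use the spectral sequence $H(\mathfrak u,H(\fn))\Rightarrow H(\fN)$. By Kostant's theorem \cite{Ko}, $H(\mathfrak u,V_\mu^*\boxtimes V_\nu)$ has symmetric weights only if $\mu=\nu$, and then it has $w$ of them.

(iii) An indecomposable graded module over $\bigwedge(\partial,\delta)$ is either free or a zigzag, with one basis vector in each of some consecutive degrees. A free module contributes $0$ to the sum. A zigzag of even dimension is acyclic for $\partial+\delta$, but not for both $\partial$ and $\delta$. By (i) it does not occur. A zigzag of odd dimension has one-dimensional homology and contributes its middle degree, up to sign.
\end{proof}

The next proof is a conjugation by a Cartan homotopy, a device familiar from Batalin--Vilkovisky algebras, cf.\ \cite{KKP}.

\begin{prp}\label{weil}
For every datum, with $\fg$ placed in degree $2$,
\[
\sum_{j,n}h_{j,n}t^{j+n}\preceq P\bigl(S(\fg)^\fg,t\bigr)\,P\bigl(S(\fh[1]),t\bigr).
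\]
Equality holds if $\fh$ is concentrated in odd degrees.
\end{prp}

\begin{proof}
Let $\iota$ be the even derivation of $C(\fn)$ extending the functional $(\vt,\cdot\,)$. It commutes with $\partial$, because this functional vanishes on $[\fn,\fn]$. Transposing Cartan's formula for $\vt\in\fn^-$ shows that $\bar D=[\iota,\delta]$ is, up to sign, the derivation induced by $D$ on $\fn=\fp/\fg$. Moreover $[\iota,\bar D]=0$, since $[\vt,\vt]=0$.

On $C=C(\fn)^\fg$ the differentials $\partial$ and $\delta$ anticommute. Hence $\partial$, $\delta$, $\bar D$ are anticommuting differentials on $C$, and
\[
e^{\iota}(\partial+\delta)e^{-\iota}=\partial+\bar D+\delta .
\]
All these operators preserve the finite dimensional subspace where $n\le n_0$. On this subspace the filtrations by $j+n$ and by $n$ give
\[
\dim H(\partial+\delta)=\dim H(\partial+\bar D+\delta)\le\dim H(\partial+\bar D)\le\dim H(\partial).
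\]
The outer terms agree by Lemma~\ref{lowest}\,(i). As $n_0$ is arbitrary, the spectral sequence for the filtration by $n$ degenerates. So $H(C,\partial+\bar D)$, graded by $j+n$, has the Poincar\'e series $\sum h_{j,n}t^{j+n}$.

Now filter by $j$ instead. The first page is $S(H(\fp/\fg)[1])^\fg$, and $H(\fp/\fg)=\fh\oplus\fg[1]$. This proves the inequality. If $\fh$ is odd, the page is even and the spectral sequence degenerates.
\end{proof}

\section{Growth in rank one}\label{sl2}

In this section $\fg=\fsl_2$. The weights $\lam_k$ are positive integers with sum $m\ge3$. Let $r$ be the radius of convergence of $P(U(\fn),t)$.

\begin{prp}\label{exp}
We have $r\le1/(m-1)$. The series $\sum h_nt^n$ and $\sum h_{j,n}t^{j+n}$ have radius of convergence at most $r$.
\end{prp}

\begin{proof}
By \eqref{laplace} and \eqref{casimir}, $H(\fn)$ is a sum of modules $V_\mu^*\boxtimes V_\mu$.

\emph{Step 1.} Let $\fn^0\subset\fn$ be the sum of the weight spaces not involving the node $a'$. Its homology is the corresponding part of $H(\fn)$. Only the modules of lowest weight $\sum n_ko_k$ contribute, and each occurs once. Taking Euler characteristics gives
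\[
P(U(\fn^0),t)^{-1}=\sum_{n_1,\dots,n_s\ge0}(-t)^{\sum n_k}\Bigl(1+\sum_kn_k\lam_k\Bigr)=\frac{1-(m-1)t}{(1+t)^{s+1}}.
\]
Hence $r\le1/(m-1)<1$. It follows that $r$ is also the radius of convergence of $P(\fn,t)$.

\emph{Step 2.} Let $x_1,x_2$ be the usual variables for characters of $\fG_0$. All characters that occur are Laurent polynomials in $u=x_1x_2$ and $v=x_1/x_2$. Put
\begin{gather*}
\chi=\sum_nt^n\ch\fn_n,\qquad E=\sum_{j,n}(-1)^jt^n\ch C_j(\fn)_n,\\
F=\sum_{j,n}(-1)^jj\,t^n\ch C_j(\fn)_n .
\end{gather*}
We consider series $\sum f_n(u,v)t^n$ in which $f_n$ has degree $O(n)$. Call such a series \emph{small} if $\sum\|f_n\|t^n$ converges for some $t>r$, where $\|f_n\|$ is the sum of the absolute values of the coefficients. Small series form a ring. This ring is stable under $\partial/\partial u$ and under taking the constant term $\CT$ in $v$.

Let $\xi$ run through the monomials of $\chi$, with multiplicity. Let $\epsilon=1$ if $\xi$ has even degree in $t$ and $\epsilon=-1$ otherwise. Then
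\[
E=\prod_\xi(1-\epsilon\xi)^{\epsilon},\qquad F=-E\sum_\xi\frac{\xi}{1-\epsilon\xi}.
\]
The sum of all $\xi^k$ with $k\ge2$ converges for $t<\sqrt r$, and $\sqrt r>r$. Therefore
\begin{equation}\label{small}
\log E+\chi\quad\text{and}\quad F/E-\log E\quad\text{are small.}
\end{equation}

\emph{Step 3.} Suppose that $\sum h_nt^n$ converges for some $t>r$. Then $E$ is small, being the Euler characteristic of $H(\fn)$.

Let $\Xi=u+u^{-1}-v-v^{-1}$ be the Weyl denominator of $\fG_0$, and put $\phi_\mu(u)=u^{\mu+1}+u^{-\mu-1}$. Then
\[
\Xi\ch(V_\mu^*\boxtimes V_\mu)=\phi_\mu(u)-\phi_\mu(v),\qquad
\CT\bigl(\Xi\ch(V_\mu^*\boxtimes V_\nu)\bigr)=\delta_{\mu\nu}\phi_\mu(u).
\]
The first formula gives $\Xi E=\phi(t,u)-\phi(t,v)$, where $\phi$ is a series in the $\phi_\mu$. It satisfies $\phi_u(t,1)=0$ and $\phi_{uu}(t,1)=2E(t,1,1)$.

The second formula and Lemma~\ref{lowest}\,(iii) show that $\CT(\Xi F)$ is small. By \eqref{small}, so is $\CT(\Xi E\log E)$. Its derivative with respect to $u$ is
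\[
\phi_u\CT(\log E)+\CT(\Xi E_u).
\]
Hence $\phi_u\CT(\chi)$ is small. Differentiate once more and put $u=1$. We find that $E(t,1,1)f(t)$ is holomorphic in a disc of radius greater than $r$, where $f=\CT(\chi)|_{u=1}$. Thus $f$ is meromorphic at $r$.

The $n$th coefficient of $f$ is the dimension of the zero weight space of the $\fg$-module $\fn_n$. The highest weights of this module are even and at most $2mn$, so this coefficient is at least $\dim\fn_n/(2mn+1)$. Therefore $f$ has radius of convergence $r$. By Pringsheim's theorem it is singular at $r$, so it has a pole there. On the other hand, as $t$ increases to $r$,
\[
f(t)\le\chi(t,1,1)=-\log E(t,1,1)+O(1)=O\Bigl(\log\frac1{r-t}\Bigr),
\]
because $E(t,1,1)$ is holomorphic at $r$ and not identically zero. This contradiction proves the assertion about $\sum h_nt^n$.

\emph{Step 4.} Fix $y_0$ with $1<y_0<1/r$. By the product formula for $C(\fn)$, the series $\sum h_{j,n}y^jt^n$ converges at $(y_0,t)$ for every $t<r$. Suppose it also converges at $(x,x)$, where $r<x<1$. Choose $0<\tau<1$ with $x^\tau y_0^{1-\tau}=1$. By H\"older's inequality the series converges at $(1,x^\tau t^{1-\tau})$. For $t$ close to $r$ this contradicts Step~3.
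\end{proof}

\subsection*{Proofs of Theorem~\ref{growth} and Theorem~\ref{rankone}}
We may omit the summands with $\lam_k=0$. The simple root at which $m$ is attained defines a face of rank one. Let $r$ be its radius as above. By Proposition~\ref{exp}, the series $\sum h_{j,n}t^{j+n}$ of the whole datum has radius of convergence at most $r\le1/(m-1)$. By Proposition~\ref{weil}, the same holds for $P(S(\fh[1]),t)$, hence for $P(\fh,t)$. By Proposition~\ref{compare}\,(ii), it holds for $\sum b_kt^k$. Only finitely many calculi \eqref{sum} have $m\le2$, so Theorem~\ref{growth} follows.

For $G=SL(2)$, Proposition~\ref{compare}\,(i) and submultiplicativity give $\lim(\dim\Gam_\ell^{\land k})^{1/k}=1/r$. Since $b_k\le\dim\Gam_\ell^{\land k}$, Theorem~\ref{rankone} follows. \qed

\section{Proof of Theorem~\ref{finite}}\label{class}

Call a datum \emph{tame} if $\log(h_0+\dots+h_n)=o(\sqrt n)$. Faces of a tame datum are tame. For the weights $\beta$ of $C(\fN)$, the number $|\beta|$ is bounded by a linear function of the degree. So by Lemma~\ref{lowest}\,(ii), a datum is tame if and only if
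\begin{equation}\label{tame}
\log\sum_{\beta=\beta',\ |\beta|\le n}\dim H(\fN)_\beta=o(\sqrt n).
\end{equation}
By Proposition~\ref{exp}, the datum $(\fsl_2;m)$ is not tame for $m\ge3$.

\subsection*{Vector representations}
Here $\fG$ is one of the loop superalgebras of \cite{vdL}.

\begin{lemma}\label{loop}
The following data, with a multiple of the trace form, are not tame:
\\
{\rm(a)} $\mathfrak{so}_N$, $N\ge3$, or $\mathfrak{sp}_N$, $N\ge4$, with the vector representation;
\\
{\rm(b)} $\fsl_N$, $N\ge2$, with the vector representation and its dual.
\end{lemma}

\begin{proof}
Let $\fs=\mathfrak{psl}(N|N)$ with the supertrace form. In case (b) grade $\fs$ by parity. In case (a) grade it modulo $4$ by the automorphism
\[
\begin{pmatrix}X&Y\\Z&T\end{pmatrix}\longmapsto\begin{pmatrix}-X^*&Z^*\\-Y^*&-T^*\end{pmatrix},
\]
where $*$ is the adjoint for the defining bilinear form. In both cases $\fs_{-1},\fs_0,\fs_1$ agree with $\fG_{-1},\fG_0,\fG_1$.

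No nonzero even element of $\fs$ commutes with $\fs_1$. By duality, $[\fs_1,\fs_n]=\fs_{n+1}$ for odd $n$. For even $n$ the same equality is clear in case (b). In case (a) it holds because $\fs_n\ne0$ and $\fs_{n+1}$ is a simple $\fs_0$-module. The same is true for $\fs_{-1}$ in place of $\fs_1$. So the loop algebra $\bigoplus_{n\in\Z}\fs_nt^n$ is generated by its local part. As it has a nondegenerate invariant form, it equals $\fG$.

The element $\vt$ is represented by an odd matrix whose square is a nonzero scalar. Its adjoint action on $\mathfrak{gl}(N|N)$ is acyclic, since the identity matrix is a boundary. The two exact sequences leading from $\mathfrak{gl}$ to $\mathfrak{psl}$ now show that $H(\fs,\ad\vt)$ has dimension $0|2$.

Hence $\fh$ is odd, and $\fh_n\ne0$ for all $n$ in an arithmetic progression. By the equality in Proposition~\ref{weil}, $h_0+\dots+h_n\ge e^{c\sqrt n}$ for some $c>0$ and large $n$.
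\end{proof}

\subsection*{Removing an isotropic node}
Five data of rank two need further arguments. Three of them are handled by the next lemma. Its proof uses factorization in the manner of \cite{BFS}.

Let $\cD$ be any diagram with an odd node $o$ such that $(o,o)=0$. For $\beta\in\NO(I\setminus\{o\})$ put
\[
H^\infty_\beta=H(\fN)_{\beta+|\beta|o},\qquad s_\beta=\sum_k\sdim\fN_{\beta+ko}.
\]
The sum is finite because $[e_o,e_o]=0$.

\begin{lemma}\label{remove}
{\rm(i)} $H(\fN)_{\beta+no}\cong H_\beta^\infty$ for $n\ge|\beta|$. This space vanishes unless $(\beta,o)=Q(\beta)=0$, and
\[
\sum_\beta\sdim H_\beta^\infty\,e^\beta=\prod_{\gamma\ne0}(1-e^\gamma)^{s_\gamma}.
\]
{\rm(ii)} For every $B$ there are a diagram $\tilde\cD$ and a map $\varphi$ from its nodes to the nonzero elements of $\NO(I\setminus\{o\})$, whose linear extension preserves the forms, such that for $0<|\beta|\le B$
\[
H^\infty_\beta\cong\bigoplus_{\varphi(\tilde\beta)=\beta}H(\tilde\fN)_{\tilde\beta},\qquad
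s_\beta=\sum_{\varphi(\tilde\beta)=\beta}\sdim\tilde\fN_{\tilde\beta}.
\]
\end{lemma}

\begin{proof}
A point of $A^{\beta+no}$ consists of a divisor $\sum i_rz_r\in A^\beta$ and a monic polynomial $p$ of degree $n$. The local system has no monodromy around the discriminant of $p$. It is the product of $\cL_\beta$ and the local system of $\prod_rp(z_r)^{\kappa(o,i_r)}$. So it is pulled back from the vector bundle $\pi\colon Y_\beta\to A^\beta$ with fibre $\C[z]/\prod_r(z-z_r)$.

For $n\ge|\beta|$ the map $A^{\beta+no}\to Y_\beta$ is a bundle of affine spaces. By \eqref{IH}, $H(\fN)_{\beta+no}$ is then the cohomology of $\cK_\beta=R\pi_*IC_{Y_\beta}$. This does not depend on $n$. The vanishing follows from $Q(\beta+no)=Q(\beta)+n(\beta,o)$. The product formula is the limit $n\to\infty$ of the Euler characteristic. This proves (i).

The sheaf $IC_{Y_\beta}$ is equivariant for a power of the contracting action on the fibres. Therefore $\cK_\beta$ is also its restriction to the zero section, and it is pure. So it is a direct sum of shifted simple perverse sheaves \cite{BBD,Br}.

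Let $\beta=\gamma_1+\dots+\gamma_l$. The open set of divisors with disjoint supports in $\prod A^{\gamma_i}$ is \'etale over $A^\beta$. Over it $Y_\beta=\prod Y_{\gamma_i}$, by the Chinese remainder theorem. Hence $\cK_\beta$ pulls back to $\boxtimes_i\cK_{\gamma_i}$, tensored with the local system of those factors of $\Phi$ that join different divisors. These isomorphisms are compatible with permutations, subject to the sign rule. Each $\cK_\gamma$ is invariant under translations.

Let $Z_\gamma$ be the super vector space of multiplicities of the shifted constant sheaves on the main diagonal in $\cK_\gamma$. Consider the stratum of divisors $\sum\gamma_iw_i$ with distinct $w_i$. The summands of $\cK_\beta$ whose support is the closure of this stratum are the minimal extensions of the local system obtained by descent from
\[
\prod_{i<j}(w_i-w_j)^{\kappa(\gamma_i,\gamma_j)}\ot\bigotimes_iZ_{\gamma_i}.
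\]
As nodes of $\tilde\cD$ over $\gamma$, $|\gamma|\le B$, take a homogeneous basis of $\Pi Z_\gamma$. Give $\tilde\cD$ the form pulled back by $\varphi$. The displayed local system is then a sum of direct images of the $\cL_{\tilde\beta}$ under the finite maps $A^{\tilde\beta}\to A^\beta$. Minimal extension commutes with finite direct images, so \eqref{IH} gives the first formula of (ii). Only finitely many exponents can occur for a given $B$, so $\kappa$ can be chosen in advance. The second formula follows by comparing the Euler products.
\end{proof}

\begin{lemma}\label{three}
The adjoint representation of $\fsl_3$ and the two fundamental representations of $G_2$ give data that are not tame.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{remove} to the odd node $o$. In each case we find a fixed subdiagram, with fixed $\varphi$, that occurs in $\tilde\cD$ for all large $B$ and whose homology violates \eqref{tame}. Nodes of $\tilde\cD$ lie only over weights $\gamma$ with $(\gamma,o)=Q(\gamma)=0$.

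If $\lam$ has coefficient $0$ at a simple root $a$, then $\dim H^\infty_a=1$ and $s_a=1$. So there is exactly one node over $a$, and it is even. The same holds for $a'$.

If the coefficient is $1$, then $a,o,a'$ is the diagram of $\fsl(2|2)$. So $s_{a+a'}=-1$, and there is an odd node over $a+a'$. For $\fsl(2|2)$ the algebra $\fn$ is abelian. The Cauchy formula and Kostant's theorem give $\dim H^\infty_{k(a+a')}=1$. Hence this is the only node over a multiple of $a+a'$.

\smallskip
\emph{The adjoint representation of $\fsl_3$.} We get odd nodes $z_{ij}$ over $a_i+a_j'$, $i,j\in\{1,2\}$, with $(z_{ij},z_{kl})=3(\delta_{ik}-\delta_{jl})$. They form the cyclic diagram of $\mathfrak{psl}(2|2)[t,t^{-1}]$. Its roots are the twelve roots of $\mathfrak{gl}(2|2)$ plus multiples of $\sum z_{ij}$, each with multiplicity one, and the nonzero multiples of $\sum z_{ij}$ with multiplicity $2|0$.

Apply Lemma~\ref{remove}\,(i) to this diagram and the node $z_{11}$. Everything cancels along the $z_{11}$-strings except the translates of $\pm z_{22}$. With $y=z_{12}+z_{21}+z_{22}$ the Euler product is
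\[
\prod_{k\ge0}(1-e^{ky+z_{22}})^{-1}\prod_{k\ge1}(1-e^{ky-z_{22}})^{-1}.
\]
Its coefficients of height at most $n$ have sum at least $e^{c\sqrt n}$. The weights $z_{11},z_{22},y$ lie over symmetric weights, so \eqref{tame} fails.

\smallskip
For $G_2$ let $(a,a)=2$, $(b,b)=6$, $(a,b)=-3$.

\smallskip
\emph{The $14$-dimensional representation.} The nodes over $a$, $b+b'$, $a'$ form the diagram of $(\fsl_2;3)$. Its symmetric weights lie over symmetric weights, so \eqref{tame} fails.

\smallskip
\emph{The $7$-dimensional representation.} Put $z=a+a'$ and $\gamma=4z+b+b'$. We first show that $s_\gamma=-1$.

Under the copy of $\fsl(2|2)$ on $a,o,a'$, the vector $e_b$ generates the simple module $M=S^3(\C^{2|2})$. Take even variables $x_1,x_2$ and odd variables $\xi_1,\xi_2$, with $e_b=x_1^3$. The generators $e_a,e_o,e_{a'}$ act as the successive arrows in $x_1\to x_2\to\xi_1\to\xi_2$.

The weights of $M$ contain $a$ at most three times and $a'$ at most once. Both bounds are attained only by $u=x_2^2\xi_2$ and $[e_o,u]$. The weight of $u$ is $\eta=b+3a+o+a'$, and $[f_o,u]=0$. Define $M'$ and $u'$ in the same way from $e_{b'}$.

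The spaces $\fN_{\gamma+ko}$ lie in $[M,M']$. So they are spanned by the brackets of $u$ and $[e_o,u]$ with $u'$ and $[e_o,u']$. The vectors $u,e_o,u'$ and their opposite root vectors satisfy the Chevalley relations, with
\[
(\eta,o)=-2,\qquad(o,\eta')=2,\qquad(\eta,\eta')=0 .
\]
The pairing of the four brackets with their opposites depends only on these three numbers. So it has the same rank as for the diagram of $\fsl(2|2)$. The brackets therefore span one line, of the odd weight $\eta+o+\eta'$. Thus $s_\gamma=-1$.

For $l,l'\in\{0,1\}$ we have $Q(kz+lb+l'b')=3k(l'-l)$. So the nodes of $\tilde\cD$ below $\gamma$ are the single nodes over $b,z,b'$, and possibly nodes over $kz+b+b'$. The first three form the diagram of $\fsl(2|2)$, which has no root over $\gamma$. A node over $kz+b+b'$ is orthogonal to the node over $z$, so it contributes to a root over $\gamma$ only if $k=4$.

Since $s_\gamma=-1$, there is an odd node over $\gamma$. As $(\gamma,b)=-6$, the nodes over $b,\gamma,b'$ form the diagram of the vector representation of $\mathfrak{so}_3$. By Lemma~\ref{loop}, \eqref{tame} fails.
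\end{proof}

\subsection*{The remaining two data}
The following count is an infinitesimal form of Katz' index of rigidity \cite{Katz} for a representation of the braid group on three strands.

\begin{lemma}\label{rho}
For the data $(B_2;\rho)$ and $(G_2;\rho)$ we have $h_{2,3}\ge2$.
\end{lemma}

\begin{proof}
Let $a$ be the short and $b$ the long simple root. Put $V=V_\rho$, $\mu=3\rho-2a-2b$, and $M=\Hom_\fg(V_\mu,V^{\ot3})$. We have $\ch V=e^\rho\prod_{\alpha>0}(1+e^{-\alpha})$. In both types only the roots $a$, $b$, $a+b$, $2a+b$ enter the computation.

For $f=1+f_1x+f_2x^2+\cdots$, the coefficient of $e^{-2a-2b}$ in $\prod_{\alpha>0}f(e^{-\alpha})$ is $f_2^2+f_2+f_1^3+f_1^2$. By Weyl's formula, the traces on $M$ of the identity, a transposition, and a $3$-cycle are obtained from
\[
f=(1+x)^3(1-x),\qquad f=1-x^4,\qquad f=(1+x^3)(1-x).
\]
They are $12,0,0$. So $M$ is twice the regular representation of $S_3$.

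In the same way, $(1+x)^2(1-x)$ and $(1+x^2)(1-x)$ give the summands $V_\nu$ of $S^2V$ and $\bigwedge^2V$. The Brauer--Klimyk rule gives the last row of the following table of multiplicities.
\[
\begin{array}{l|cccccc}
2\rho-\nu&0&a&b&a+b&2a+b&2a+2b\\\hline
V_\nu\text{ in }S^2V&1&0&0&1&0&2\\
V_\nu\text{ in }\bigwedge^2V&0&1&1&1&1&0\\
V_\mu\text{ in }V_\nu\ot V&2&1&2&2&1&1
\end{array}
\]
The six values $c(\nu)$ are distinct. Indeed, $c$ is strictly monotone for the dominance order, and $c(2\rho-\alpha)=c(2\rho)-2(\alpha,\alpha)$ for simple $\alpha$.

Consider the complex $L_3\to L_2\to L_1$ of lowest weight vectors of type $V_\mu^*\boxtimes V_\mu$ in degree $n=3$. We have $\dim L_3=\dim\End_{S_3}M=24$.

The map $\delta$ is injective on $\fn_k$ for $k\ge2$. So by \eqref{laplace} and \eqref{casimir}, the kernel of the bracket $\End_{S_2}(V^{\ot2})\to\fn_2$ is the commutant of the Casimir operator. Hence
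\[
\dim L_2=2\cdot6^2-(2^2+2^2+2^2)-(1^2+2^2+2^2+1^2)=50 .
\]
Since $\delta$ embeds $L_1$ into the cycles of $L_2$, these cycles have dimension at least $25$. The identity of $M$ is a cycle in $L_3$, so the boundaries in $L_2$ have dimension at most $23$.
\end{proof}

\subsection*{End of the proof}
Suppose that the condition of Theorem~\ref{finite} holds. Without one-dimensional summands, $H(\gd)$ has dimension $2^N$ by \cite{S,HS}. In general, filter $\gd$ by the degree in the forms $\theta_k$ with $\lam_k=0$. The associated graded complex is a finite sum of shifted copies of the previous complex. So $H(\gd)$ is finite dimensional.

Conversely, let $H(\gd)$ be finite dimensional. Not all $\lam_k$ vanish, since otherwise all functions invariant under the centre would be closed. Omit the summands with $\lam_k=0$. The sum of the $b_k$ remains finite.

By Proposition~\ref{compare}\,(ii), $S(\fh)$ has polynomial growth. Counting squarefree monomials gives $\dim\fh_{\le n}=O(\log n)$. By Proposition~\ref{weil}, $\log(h_0+\dots+h_n)=O(\log^2n)$. So the datum and all its faces are tame.

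Consider one of the weights $\lam=\lam_k$. Its coefficients are at most $1$, because the faces $(\fsl_2;m)$ with $m\ge2$ are excluded by Lemma~\ref{loop} and Proposition~\ref{exp}.

\emph{Case 1: $\lam$ is fundamental}, with node $p$. Type $G_2$ is excluded by Lemma~\ref{three}. If there is a double bond, the path from $p$ through this bond is a face of type B or C with the vector representation. In the simply laced case, if $p$ has two neighbours, we get the vector representation of $\mathfrak{so}_6$. If $p$ is an end node and there is a branch node, we get the vector representation of type D. These faces are excluded by Lemma~\ref{loop}. So $\fg$ has type A and $p$ is an end node.

\emph{Case 2: the support of $\lam$ has at least two nodes.} Choose two of them with no further node of the support between them.

Suppose they are not adjacent. If the two roots have equal length, they give the vector representation of $\mathfrak{so}_4$. Otherwise the path between them contains a double bond, and one of its ends does not lie on this bond. The path from the other end through the bond then gives a vector representation of type B or C. Both possibilities are excluded.

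So the two nodes are adjacent. By Lemma~\ref{three} they are joined by a multiple bond. They give the face $(B_2;\rho)$ or $(G_2;\rho)$.

\smallskip
By Lemma~\ref{loop}\,(b) with $N=2$, the supports of the $\lam_k$ are disjoint. If $s\ge2$, the only remaining possibility is the pair of the vector representation and its dual in type A. This is excluded by the same lemma. Hence $s=1$.

In Case~2, Lemma~\ref{rho} and the coefficient of $t^5$ in Proposition~\ref{weil} give
\[
2\le h_{2,3}\le\dim\fh_4+\dim\fh_1\dim\fh_2\le\dim\fh_4+\dim\fh_2 .
\]
By Proposition~\ref{compare}\,(iii), the cohomology is then infinite dimensional. So we are in Case~1, and the theorem is proved. \qed

\end{document}
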